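\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{\mathfrak{Im}}
\DeclareMathOperator{\re}{\mathfrak{Re}}

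\title[Universality of delocalization near the real axis]{Universality of eigenvector delocalization near the real axis for matrices with a Haar factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benigni, Coste and Dubach found the limit law of the Inverse Participation Ratio (IPR) of an eigenvector of a real Elliptic Ginibre matrix, given that its eigenvalue lies at distance $y/\sqrt N$ from the real axis. They predicted that their result extends to other orthogonally invariant models. We prove this for the matrices $X=D+OA$, where $O$ is Haar orthogonal and $A,D$ are bounded real matrices, at every non-degenerate point $\lambda$ of the bulk or of the edge. Up to an explicit factor, which tends to $1$ for invariant models, the law depends only on $\sqrt{\pi N\rho}\,\im\lambda$, where $\rho$ is the local density of eigenvalues. The error is $O(1/(\rho\sqrt N))$ in Wasserstein distance, uniformly in $\im\lambda>0$. The condition $\rho\gg N^{-1/2}$ is sharp: at this threshold we find a different limit law.

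The result covers the single ring model and its additive deformations, in particular sums of Haar orthogonal matrices, products of Ginibre matrices, and the induced and Elliptic Ginibre ensembles.
\end{abstract}

\maketitle

\section{Introduction}

Delocalization bounds such as \cite{RV} say that no coordinate of an eigenvector of a non-Hermitian random matrix is much larger than the typical one. They do not distinguish between different parts of the spectrum. The inverse participation ratio does. For a real Gaussian matrix, $N|R|_4^4/|R|_2^4$ is close to $3$ when the eigenvector $R$ has a real eigenvalue, and close to $2$ when the eigenvalue is far from $\R$.

Benigni, Coste and Dubach \cite{BCD} described the transition for the real Elliptic Ginibre ensemble. It takes place in a strip of width $N^{-1/2}$, the depletion regime, where the IPR stays random in the limit. Their proof uses the explicit density of a $2\times2$ Schur block, which is independent of the size of the matrix after rescaling. They expect similar results for many orthogonally invariant models \cite[Section 2.5]{BCD}, and they observe the phenomenon numerically for sums of Haar orthogonal matrices, where they have no such formula.

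\subsection*{Contribution}
We prove that the law of \cite{BCD} is universal among the matrices $D+OA$. The matrices $A$ and $D$ may be deterministic, non-normal and singular, and no freeness is assumed between them. One estimate covers all positive distances to the real axis, comes with a rate, and holds up to the edge (Theorem \ref{thm:main}). For the usual invariant ensembles we check its hypotheses in the bulk (Corollary \ref{cor:inv}). We also show that the law can fail where the density of eigenvalues vanishes, exactly at the scale where our estimate stops being informative (Theorem \ref{thm:crit}).

\subsection*{Related work}
The global spectrum of $D+OA$ is the subject of the single ring theorem and its variants \cite{HL,GKZ,BD,BZ,HZ}. For unitarily invariant models, the mean density at finite $N$ was computed in \cite{WF} and angles between eigenvectors were studied in \cite{BGZ}. For matrices with independent entries, Gaussian fluctuations of eigenvector components were obtained in \cite{DYYY,Osm1}, and Osman \cite{Osm2} recently found the law of the diagonal overlaps near the real axis. Rescaling the real axis by $\sqrt\rho$ is also behind Tarnowski's prediction for the density of real eigenvalues \cite{Tar}.

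Our proof borrows three ideas. Invariant subspaces are counted with the coarea formula, as in \cite{Ede} for Gaussian matrices and in \cite{DS,ACSS} for $OA$. An eigenvector with a given eigenvalue is compared with a Gaussian vector, as in the work of Maltsev and Osman \cite{MO} and in \cite{DYYY,Osm1,Osm2}, where the matrix has a Gaussian component. Determinants are averaged over $O$ with duality formulas of the kind found in \cite{FK,WK}. Here there is no Gaussian component, and the Gaussian weight of the Schur block comes in part from a local limit theorem for six quadratic forms.

\section{Results}

We write $\av{M}=N^{-1}\Tr M$, $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm of a vector or a matrix. The Wasserstein distance of order one is denoted by $W_1$.

\subsection{The IPR and its limit laws}
For an integer $q\geqslant2$ and a nonzero $R\in\Cx^N$, let
\[
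\IPR_q(R)=N^{q-1}|R|^{-2q}\sum_{i=1}^N|R_i|^{2q}.
\]
Let $L_q$ be the Legendre polynomial of degree $q$ and put $g_q(S)=q!\,S^{-q}L_q(S)$, a polynomial in $S^{-2}$. By \cite[Proposition 6.1 and Lemma 6.2]{BCD}, $g_q$ increases strictly from $q!$ to $(2q-1)!!$ on $[1,\infty)$, and
\begin{equation}\label{eq:leg}
\Eb\big[(s_1^2\xi_1^2+s_2^2\xi_2^2)^q\big]=g_q\Big(\frac1{2s_1s_2}\Big)
\end{equation}
if $s_1,s_2>0$, $s_1^2+s_2^2=1$ and $\xi_1,\xi_2$ are independent standard Gaussians. For $\eta>0$, let $S_\eta$ have density proportional to $\e^{-2\eta^2S^2}\mathbf 1_{S>1}$, and set
\[
\ell_{q,\eta}=g_q(S_\eta).
\]
Theorem 2.2 of \cite{BCD} concerns the Elliptic Ginibre ensemble with parameter $\tau\in[0,1)$. It states that $\IPR_q$ tends to $q!$ at a fixed non-real eigenvalue, to $(2q-1)!!$ at a real eigenvalue, and in distribution to $\ell_{q,y/\sqrt{1-\tau^2}}$ at the eigenvalue $x+\ii y/\sqrt N$.

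\subsection{Matrices with a Haar factor}
Let $A,D$ be deterministic real $N\times N$ matrices, let $O$ be Haar-distributed on $O_N(\R)$, and let
\[
X=D+OA .
\]
For $\lambda\in\Cx$ and $w\in[0,1]$, define
\[
Z=\lambda-D,\qquad K_w=wA^\top A+(1-w)Z^*Z,\qquad \phi(\lambda,w)=\frac1N\log\det K_w .
\]
The function $\phi$ is concave in $w$.

\begin{definition}
Fix $C_0\geqslant1$. The point $\lambda$ is \emph{regular} if $\|A\|,\|D\|,|\lambda|\leqslant C_0$ and there is $u\in[0,1]$ such that:
\begin{itemize}
\item[(R1)] $K:=K_u\geqslant 1/C_0$;
\item[(R2)] $|\partial_w\phi(\lambda,u)|\leqslant C_0/\sqrt N$;
\item[(R3)] $|\alpha A^\top A+\beta M|^2\geqslant N(|\alpha|^2+|\beta|^2)/C_0$ for all $\alpha,\beta\in\Cx$ and $M\in\{Z^*Z,Z^\top Z\}$.
\end{itemize}
At a regular point, with all derivatives taken at $(\lambda,u)$, we set
\[
\sigma^2=-\partial_w^2\phi,\qquad
\pi\rho=\partial_\lambda\partial_{\bar\lambda}\phi+\frac{|\partial_\lambda\partial_w\phi|^2}{\sigma^2},\qquad
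\Gamma_q=\frac1N\sum_{i=1}^N\Big(\frac{(K^{-1})_{ii}}{\av{K^{-1}}}\Big)^q .
\]
\end{definition}

Condition (R2) places $\lambda$ in the spectrum. The bulk corresponds to $u$ away from $0$ and $1$, and the edge to $u$ near $0$ or $1$. In the bulk, (R1) only says that $A$ and $Z$ have no common approximate null vector; such a vector would be an approximate eigenvector of $X$ for every $O$. On the real axis, (R3) only says that $\sigma$ is bounded below, which excludes for instance $X=O$.

In the bulk, $\rho$ is bounded below and is the local density of eigenvalues (Lemma \ref{lem:param} and \eqref{eq:density}). For an example at the edge, take $D=0$ and assume that $\av{(A^\top A)^2}-\av{A^\top A}^2$ is bounded below. Then the circle $|\lambda|^2=\av{A^\top A}$ is regular, with $u=0$ and $\rho$ of order one.

\subsection{Limiting IPR distribution}
Let $R_\lambda$ be a right eigenvector for the eigenvalue $\lambda$. To condition on $\lambda$ being an eigenvalue is to disintegrate the mean measure of the pairs (eigenvalue, eigenline) along the first variable. We use the explicit version of this disintegration given by Proposition \ref{prop:KR}.

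\begin{theorem}\label{thm:main}
For all $C_0$ and $q$ there is a constant $C$ with the following property. Let $N\geqslant C$, and let $\lambda$ be a regular point with $\im\lambda\geqslant0$ and $\rho\geqslant C/\sqrt N$. Put
\[
\eta=\sqrt{\pi N\rho}\,\im\lambda ,
\]
and condition on $\lambda$ being an eigenvalue of $X$.
\begin{enumerate}
\item[(i)] (Depletion regime and beyond) If $\im\lambda>0$, then
\[
W_1\big(\IPR_q(R_\lambda),\,\Gamma_q\,\ell_{q,\eta}\big)\leqslant\frac{C}{\rho\sqrt N}.
\]
\item[(ii)] (Away from the real axis) If $\im\lambda>0$, then for every $p\geqslant1$,
\[
\big\|\IPR_q(R_\lambda)-\Gamma_q\,q!\big\|_{L^p}\leqslant C_p\Big(\frac1{\rho\sqrt N}+\frac1{\eta^2}\Big).
\]
\item[(iii)] (Real axis) If $\lambda\in\R$, then for every $p\geqslant1$ and $\vartheta>0$,
\[
\big\|\IPR_q(R_\lambda)-\Gamma_q\,(2q-1)!!\big\|_{L^p}\leqslant C_{p,\vartheta}\,N^{-1/2+\vartheta}.
\]
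\end{enumerate}
The constants $C_p$ and $C_{p,\vartheta}$ depend only on $C_0$, $q$ and their indices.
\end{theorem}

The model thus enters through two numbers only. The density $\rho$ sets the width of the depletion regime, and $\Gamma_q\geqslant1$ accounts for the lack of orthogonal invariance.

\subsection{Orthogonally invariant ensembles}
An event has \emph{overwhelming probability} if its complement has probability $O(N^{-p})$ for every $p$. A sequence converges with overwhelming probability if it lies in each fixed neighbourhood of its limit with overwhelming probability. This implies almost sure convergence under any coupling.

Let $X=D+Y$, with $D$ and $Y$ real, random and independent. Assume that the law of $D$ is invariant under orthogonal conjugation ($D=0$ is allowed), and that the law of $Y$ is invariant under left and right multiplication by $O_N(\R)$. Assume that, with overwhelming probability, the norms of $D$ and $Y$ are bounded and the $*$-moments of $D$ and of $Y^\top Y$ converge to those of elements $\mathsf d$ and $\mathsf a$ of a von Neumann algebra with a faithful tracial state $\tr$. Assume finally that $\mathsf a$ is not a scalar. Writing $\mathsf h_z=(z-\mathsf d)^*(z-\mathsf d)$, the bulk is (compare \cite{BZ})
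\[
\Omega=\big\{z\in\Cx:\ \ker\mathsf h_z=0,\quad \tr(\mathsf a)\tr(\mathsf h_z^{-1})>1,\quad \tr(\mathsf a^{-1})\tr(\mathsf h_z)>1\big\},
\]
where the traces of inverses may be infinite.

For these ensembles we condition with an arbitrary polynomial precision. Fix $m\geqslant1$, and let $\mathcal B$ be the disc of radius $N^{-m}$ around $\lambda$, or the real interval of this radius if $\lambda\in\R$. The conditional law is $f\mapsto\Eb\sum_{\lambda'\in\mathcal B}f(R_{\lambda'})/\Eb\sum_{\lambda'\in\mathcal B}1$, the sums being over eigenvalues.

\begin{cor}\label{cor:inv}
Near each point of $\Omega$, the mean empirical measure of the non-real eigenvalues of $X$ converges to a measure with a continuous positive density $\rho_\infty$. Moreover:
\begin{itemize}
\item conditionally on a fixed $\lambda\in\Omega\setminus\R$, $\IPR_q(R_\lambda)\to q!$ with overwhelming probability;
\item conditionally on a fixed $\lambda\in\Omega\cap\R$, $\IPR_q(R_\lambda)\to(2q-1)!!$ with overwhelming probability;
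\item conditionally on $\lambda=x+\ii y/\sqrt N$, with $x\in\Omega\cap\R$ and $y>0$ fixed,
\[
\IPR_q(R_\lambda)\xrightarrow[N\to\infty]{\mathrm{(d)}}\ell_{q,\,y\sqrt{\pi\rho_\infty(x)}}.
\]
\end{itemize}
\end{cor}

In the following examples, $\rho_\infty$ is the known limiting spectral density (see \cite{HL,BD} for the first).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Ensemble & $\Omega$ & $\pi\rho_\infty(z)$\\ \hline
Sum of $n\geqslant2$ Haar orthogonal matrices & $0<|z|^2<n$ & $n^2(n-1)/(n^2-|z|^2)^2$\\
Product of $n$ real Ginibre matrices & $0<|z|<1$ & $|z|^{2/n-2}/n$\\
Induced real Ginibre, charge $\sim\alpha N$ & $\alpha<|z|^2<1+\alpha$ & $1$\\
Real Elliptic Ginibre, $0<\tau<1$ & the open ellipse & $1/(1-\tau^2)$
\end{tabular}
\end{center}
In the last line, $D$ is $\sqrt\tau$ times a GOE matrix and $Y$ is $\sqrt{1-\tau}$ times a Ginibre matrix. For $\tau=0$ one can take both to be multiples of Ginibre matrices. This recovers the limits of \cite{BCD} inside the ellipse.

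\subsection{The critical regime and the scope of the results}
Theorem \ref{thm:main}(i) gives convergence as soon as $\rho\sqrt N\to\infty$. This condition cannot be weakened, as the next result shows.

\begin{theorem}\label{thm:crit}
Let $X=D+O$, where $\|D\|$ is bounded, $\av D=0$, $\av{D^\top D}=1$ and $\av{(D^\top D)^2}=2$. Fix $z$ with $\im z>0$ and let $\lambda=N^{-1/4}z$. Then $\lambda$ is regular, $\Gamma_q=1$ and $\pi\rho\sqrt N\to|z|^2$. Conditionally on $\lambda$, $\IPR_q(R_\lambda)$ converges in distribution to $g_q(S)$, where $S>1$ has density proportional to
\begin{equation}\label{eq:crit}
\e^{-T^2/4}\int_0^\infty\big(r^2+rT+|z|^4\big)\,\e^{r|z|^2-r^2/2}\,\dd r,\qquad T=2|z|^2+4(\im z)^2(S^2-1).
\end{equation}
In particular, the limit is none of the laws $\ell_{q,\eta}$.
\end{theorem}

Two situations are not treated here. We do not condition on an eigenvalue at macroscopic distance from the spectrum, a rare event which \cite{BCD} can handle in the Gaussian case. Nor do we treat models without a Haar factor, such as matrices with independent non-Gaussian entries or sums of permutation matrices.

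\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:schur} gives the exact joint law of a Schur block and of its invariant subspace.
\item Section \ref{sec:gauss} contains estimates for Gaussian vectors conditioned on quadratic forms.
\item Section \ref{sec:density} derives the asymptotic density of the block.
\item Section \ref{sec:ipr} shows that the block determines the IPR up to a small error.
\item Section \ref{sec:proofs} proves Theorem \ref{thm:main}, Corollary \ref{cor:inv} and Theorem \ref{thm:crit}.
\end{itemize}

From now on, $\lambda=x+\ii y$ is regular, $y\geqslant0$ is not rescaled, and $N$ is large. The positive constants $c,C$ depend only on $C_0$ and $q$, and $f\asymp g$ means $cg\leqslant f\leqslant Cg$. Constants and the lower bound on $N$ may also depend on an exponent $p$, or on the degree of a polynomial, when one appears in the statement. We call $w\in[0,1]$ \emph{close to $u$} if $|w-u|\leqslant c_1$, where $c_1>0$ is fixed so that this implies $K_w\geqslant1/(2C_0)$.

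\section{The Schur blocks of \texorpdfstring{$D+OA$}{D+OA}}\label{sec:schur}

For a smooth map $\Psi$, the notation $\delta_0(\Psi(\xi))\,\dd\xi$ stands for the surface measure on the regular part of $\{\Psi=0\}$, divided by the normal Jacobian of $\Psi$. Symmetric matrices carry the Lebesgue measure of their entries $(i,j)$ with $i\leqslant j$.

\subsection{Blocks and frames}
Put $k=1$ if $y=0$ and $k=2$ if $y>0$. For $V\in\R^{N\times k}$ and $B\in\R^{k\times k}$, let
\[
P_1=AV,\qquad P_2=VB-DV,\qquad \cG_B(V)=(P_1^\top P_1,\;P_2^\top P_2).
\]
The equation $XV=VB$ reads $OP_1=P_2$. We normalize $V$ by $P_1^\top P_1=I$, so that this equation can be solved for $O$ exactly on the \emph{constraint set} $\{\cG_B(V)=(I,I)\}$. For invertible $g$,
\begin{equation}\label{eq:equiv}
\cG_{g^{-1}Bg}(Vg)=g^\top\cG_B(V)\,g .
\end{equation}

If $k=1$, we take $B=x$, $R=V$ and $\delta=0$. If $k=2$, a matrix with eigenvalues $\lambda,\bar\lambda$ is orthogonally similar to
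\begin{equation}\label{eq:B}
B=\begin{bmatrix}x&b_1\\-b_2&x\end{bmatrix},\qquad b_1=h+\frac\delta2,\quad b_2=h-\frac\delta2,\quad h=\sqrt{y^2+\delta^2/4},
\end{equation}
for a unique $\delta\geqslant0$. When $XV=VB$, an eigenvector for $\lambda$ is given in terms of the columns of $V$ by
\[
R=s_1V_1+\ii s_2V_2,\qquad s_j=\sqrt{\frac{b_j}{2h}},\qquad\text{and we set}\quad S=\frac1{2s_1s_2}=\sqrt{1+\frac{\delta^2}{4y^2}} .
\]
We identify $V$ with $v=(V_1+\ii V_2)/\sqrt2\in\Cx^N$. Then $P_1$ and $P_2$ become
\begin{equation}\label{eq:p}
p_1=Av,\qquad p_2=(x+\ii h-D)v+\frac{\ii\delta}2\,\bar v .
\end{equation}
The numbers $\chi_j=|p_j|^2\in\R$ and $\zeta_j=p_j^\top p_j\in\Cx$ are linear coordinates for $\cG_B$, with $\dd\cG=4\,\dd\chi\,\dd\zeta$. The constraint is $\chi_1=\chi_2=1$, $\zeta_1=\zeta_2=0$.

Let $\cK_w$ be the symmetric operator on $\R^{N\times k}$ with quadratic form $w|P_1|^2+(1-w)|P_2|^2$.

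\begin{lemma}\label{lem:nondeg}
For $w$ close to $u$ and all $\delta\geqslant0$, we have $c(1+\delta)^{-2}\leqslant\cK_w\leqslant C(1+\delta)^2$. Any linear combination of the entries of $\cG_B$ with a unit vector of coefficients is a quadratic form with at least $cN$ eigenvalues of modulus at least $c(1+\delta)^{-2}$.
\end{lemma}

\begin{proof}
We treat $k=2$; for $k=1$ only the first step is needed. If $\delta=0$, the form of $\cK_w$ is $2v^*K_wv$, and a linear combination reads
\[
v^*(\alpha A^\top A+\beta Z^*Z)v+\re\big[v^\top(\alpha'A^\top A+\beta'Z^\top Z)v\big].
\]
These two real quadratic forms are orthogonal for the Hilbert--Schmidt product. By (R3), the sum of the squared eigenvalues is thus at least $cN$. The eigenvalues are bounded, so the claim follows. Since $B$ is within distance $\delta$ of its value at $\delta=0$, both claims persist for $\delta\leqslant\delta_*$, a small constant.

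If $\delta>\delta_*$, let $B'$ be the block \eqref{eq:B} with the same eigenvalues and $b_1'=\max(y,\delta_*)$. Its parameter satisfies $\delta'\leqslant\delta_*$. We have $B=g^{-1}B'g$ with $g=\mathrm{diag}(1,b_1/b_1')$ and $1\leqslant b_1/b_1'\leqslant1+\delta/\delta_*$. The lower bounds follow from \eqref{eq:equiv}, and the upper bound is clear.
\end{proof}

We keep the constant $\delta_*$ and decrease it when needed. The proof used only (R1) and (R3), so the lemma holds at all points of a disc $\mathcal U$ of radius $c$ around $\lambda$.

\subsection{The law of a block and its frame}
When $XV=VB$, let $X'$ be the map induced by $X$ on the quotient of $\R^N$ by the columns of $V$. On the constraint set, define
\[
J_n(V)=\Eb\big[\,|\det(\lambda-X')|^n\ \big|\ OP_1=P_2\big],\qquad n=1,2 .
\]
Let $\mathsf c_{N,k}$ be the total mass of $\delta_0(P^\top P-I)\,\dd P$ on $\R^{N\times k}$. The normalization of the Wishart law gives
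\[
\mathsf c_{N,1}=\frac{\pi^{N/2}}{\Gamma(N/2)},\qquad \mathsf c_{N,2}=\frac{(2\pi)^N}{4\pi(N-2)!}.
\]

\begin{prop}\label{prop:KR}
Almost surely, the eigenvalues of $X$ in $\mathcal U$ are simple. The mean measure of the pairs (eigenvalue, eigenline) over $\mathcal U\cap\R$, respectively over $\mathcal U\cap\{y>0\}$, is the image by $(x+\ii y,\Cx R)$ of
\[
\frac{1}{\mathsf c_{N,1}}J_1(V)\,\delta_0\big(\cG_B(V)-(1,1)\big)\,\dd V\dd x,
\quad\text{resp.}\quad
\frac{4}{\mathsf c_{N,2}}\,\frac\delta S\,J_2(V)\,\delta_0\big(\cG_B(V)-(I,I)\big)\,\dd V\dd\delta\,\dd x\,\dd y .
\]
\end{prop}

\begin{proof}
In this proof $\lambda$ ranges over $\mathcal U$. We first discard two null sets by counting dimensions of semialgebraic sets. If $P_1$ has rank $j$, the solutions $O$ of $OP_1=P_2$ form a set which is empty or has codimension $jN-j(j+1)/2$.

By (R1), no eigenvector lies in $\ker A$. Suppose that $A$ is not injective on the invariant plane of a non-real eigenvalue. We can then choose the phase of $R$ so that $A\im R=0$. This gives $\im(ZR)=0$, which determines $\re R$ from $\lambda$ and $\im R$. By (R3), $\dim\ker A\leqslant(1-c)N$, so the pairs $(\lambda,R)$ in question depend on fewer than $N-1$ parameters. Hence, almost surely, each invariant line or plane has a basis with $P_1^\top P_1=I$.

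Next, if $V$ is a critical point of $\cG_B$, it lies in the kernel of one of the forms of Lemma \ref{lem:nondeg}. Such pairs $(V,B)$ depend on at most $kN-cN+C$ parameters. Almost surely, none of them satisfies $P_1^\top P_1=I$ and $OP_1=P_2$.

Away from these critical pairs, the map $(O,V,B)\mapsto(P_1^\top P_1-I,\,OP_1-P_2)$ is a submersion along its zero set. Let $f\geqslant0$ be a function of the eigenvalue and the eigenline. We integrate
\[
f\,|\det(\lambda-X')|^k\;\delta_0(P_1^\top P_1-I)\,\delta_0(OP_1-P_2)\;\dd O\,\dd V\,\dd B
\]
in two ways, using the coarea formula.

Fix $O$ and a solution $(U_0,B_0)$, and complete $U_0$ to a basis $(U_0,U_1)$ of determinant one. Writing $V=U_0g+U_1W$, we have
\[
OP_1-P_2=XV-VB=U_0(B_0g+X_{01}W-gB)+U_1(X'W-WB)
\]
for some matrix $X_{01}$. The map $W\mapsto X'W-WB$ has determinant of modulus $|\det(\lambda-X')|^k$. By Sard's theorem, for almost every $O$ it is invertible at all solutions, which proves simplicity. Integrating over $W$ and $B$, we see that each eigenvalue contributes $f\int|\det g|^{-k}\delta_0(g^\top g-I)\,\dd g=\mathsf c_{k,k}f$, where $\mathsf c_{1,1}=1$ and $\mathsf c_{2,2}=\pi$.

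Now fix $(V,B)$. The law of $OP_1$ is $\mathsf c_{N,k}^{-1}\delta_0(P^\top P-I)\,\dd P$. Integrating over $O$ therefore gives $\mathsf c_{N,k}^{-1}fJ_k\,\delta_0(\cG_B-(I,I))$. This settles the case $k=1$.

For $k=2$, the integral over $V$ is invariant under orthogonal conjugation of $B$, by \eqref{eq:equiv}. Split $B$ into its scalar, antisymmetric and traceless symmetric parts. They have sizes $x$, $\pm h$ and $\delta/2$. Polar coordinates for the last part turn $\dd B$ into $4\pi\delta\,\dd\delta\,\dd x\,\dd h=4\pi(\delta/S)\,\dd\delta\,\dd x\,\dd y$.
\end{proof}

\subsection{The Jacobian}
Define the Hermitian $3k\times3k$ matrix
\[
\cM_w(V)=\begin{bmatrix}(1-w)V^\top V&0&V^\top P_2\\0&0&0\\P_2^\top V&0&0\end{bmatrix}-E_w^*K_w^{-1}E_w,\qquad
E_w=\big[(1-w)Z^*V,\ A^\top P_1,\ Z^*P_2\big].
\]
Its entries are quadratic forms in $V$. It is well defined for $0<w<1$, because $K_w\geqslant\min(w,1-w)K$.

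\begin{lemma}\label{lem:jac}
On the constraint set,
\[
J_2(V)=(N-k+1)\int_0^1\det K_w\,\det\cM_w(V)\,\dd w .
\]
For every $V$, the integrand is a polynomial in $w$ of degree at most $N+k$. If $k=1$, then $cN^{-7/2}\sqrt{J_2}\leqslant J_1\leqslant\sqrt{J_2}$.
\end{lemma}

\begin{proof}
Complete $P_j$ to an orthogonal matrix $(P_j,\hat P_j)$. Under the conditioning, $O=P_2P_1^\top+\hat P_2O'\hat P_1^\top$ with $O'$ Haar-distributed on $O_{N-k}(\R)$. Since $P_1^\top AV=I$, a basis starting with the columns of $V$ shows that
\[
\det(\lambda-X')=\pm\det\begin{bmatrix}Z-OA&V\\P_1^\top A&0\end{bmatrix}.
\]
Multiply the first block row by $(P_2,\hat P_2)^\top$ and add the last $k$ rows to the first $k$. The rows of the resulting matrix are those of $T_1-O'T_2$ and of $\mathsf F$, where
\[
T_1=\hat P_2^\top[Z,\ V],\qquad T_2=\hat P_1^\top[A,\ 0],\qquad
\mathsf F=\begin{bmatrix}P_1^\top A&0\\P_2^\top Z&P_2^\top V\end{bmatrix}.
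\]
If $\mathsf F$ has full rank, it follows that
\[
|\det(\lambda-X')|^2=\det(\mathsf F\mathsf F^*)\,\big|\det\big((T_1-O'T_2)|_{\ker\mathsf F}\big)\big|^2 .
\]
We apply Lemma \ref{lem:det}, which also gives the bounds on $J_1$. On $\ker\mathsf F$, the form $(1-w)T_1^*T_1+wT_2^*T_2$ coincides with $\widetilde K_w=(1-w)[Z,V]^*[Z,V]+w[A,0]^*[A,0]$. Finally,
\[
\det(\mathsf F\mathsf F^*)\det\big(\widetilde K_w|_{\ker\mathsf F}\big)=\det\begin{bmatrix}\widetilde K_w&\mathsf F^*\\\mathsf F&0\end{bmatrix}=\det K_w\det\cM_w ,
\]
where the last step is the Schur complement formula and holds for every $V$. If $\mathsf F$ does not have full rank, both sides of the claimed identity vanish.
\end{proof}

\section{Gaussian vectors conditioned on quadratic forms}\label{sec:gauss}

For $w$ close to $u$, let $\gamma_w$ be the centered Gaussian law on $\R^{N\times k}$ with covariance $(N\cK_w)^{-1}$, and let $\nu_w=\delta_0(\cG_B-(I,I))\,\gamma_w$. The density of $\gamma_w$ is constant on the constraint set, so that
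\begin{equation}\label{eq:tilt}
\delta_0\big(\cG_B(V)-(I,I)\big)\,\dd V=\Big(\frac{2\pi\e}N\Big)^{kN/2}\frac{\nu_w(\dd V)}{\sqrt{\det\cK_w}} .
\end{equation}
The next lemma will be applied to $\nu_w$, with $V=(N\cK_w)^{-1/2}\xi$.

\begin{lemma}\label{lem:gauss}
Let $\xi$ have the standard Gaussian law $\gamma$ on $\R^n$, $n\leqslant2N$. Let $M_1,\dots,M_d$, $d\leqslant6$, be real symmetric matrices of norm at most $C$ whose span contains $I$. Assume that for each unit $s\in\R^d$, the matrix $M_s=\sum s_jM_j$ has at least $cN$ eigenvalues of modulus at least $\theta\in(0,1]$. For $\omega\in\R^d$, put
\[
Q=(N^{-1}\xi^\top M_j\xi)_{j\leqslant d},\qquad \nu=\delta_0(Q-\omega)\gamma,\qquad \Xi=\sqrt N(\omega-\Eb Q).
\]
Then the following holds for each fixed $p$ and all large $N$, uniformly in $\theta$ and $\omega$.
\begin{itemize}
\item[(a)] For polynomials $f$ of bounded degree, $|\nu(f)|\leqslant C\theta^{-C}N^{d/2}\|f\|_{L^2(\gamma)}(1+|\Xi|)^{-p}$.
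\item[(b)] If $\theta\geqslant c$, then $N^{-d/2}\nu(1)=\mathsf g_\Sigma(\Xi)+O\big(N^{-1/2}(1+|\Xi|)^{-p}\big)$, where $\mathsf g_\Sigma$ is the centered Gaussian density with covariance $\Sigma=N\,\mathrm{Cov}(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the coarea formula, $\omega\mapsto\nu(f)$ is a density of $\Eb[f;Q\in\dd\omega]$. We first check that it is continuous, so that Fourier inversion applies at every $\omega$. In this step constants may depend on $N$ and $\theta$. The level sets are bounded, locally uniformly in $\omega$, so only the neighbourhood of the critical points of $Q$ matters. Consider the part of a fixed ball where $\varrho/2<\min_{|s|=1}|M_s\xi|\leqslant\varrho$. Discretizing $s$, we cover it by $O(\varrho^{-d-n+cN})$ balls of radius $\varrho$. By Crofton's formula, the algebraic set $\{Q=\omega\}$ has regular area $O(\varrho^{n-d})$ in each ball. The normal Jacobian is at least a constant times $\varrho^d$ on this part, which therefore has mass $O(\varrho^{cN-3d})$. Summing over dyadic $\varrho$ proves continuity.

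Let $C_s=(I-2\ii M_s/\sqrt N)^{-1}$. We have $\Eb[f\e^{\ii\sqrt N s\cdot Q}]=(\det C_s)^{1/2}\,\Eb_sf$, where $\Eb_s$ is computed by Wick's rule with covariance $C_s$. Under $\Eb_s$, the Hermite tensor of order $2j$ has mean $(2j-1)!!$ times the symmetrization of $(C_s-I)^{\otimes j}$, and those of odd order have mean zero. Since $|C_s-I|\leqslant2|M_s|/\sqrt N\leqslant C|s|$, the Hermite expansion of $f$ gives $|\Eb_sf|\leqslant C(1+|s|)^{\deg f}\|f\|_{L^2}$. Moreover,
\begin{equation}\label{eq:char}
|\det C_s|^{1/2}\leqslant\big(1+4\theta^2|s|^2/N\big)^{-cN/4}.
\end{equation}
Fourier inversion gives (a) for $p=0$. For general $p$, apply this case to $f\cdot(1+N|Q-\Eb Q|^2)^p$, whose $L^2$ norm is at most $C\|f\|_{L^2}$ by Gaussian hypercontractivity.

For (b), the characteristic function $\psi$ of $\sqrt N(Q-\Eb Q)$ satisfies
\[
\log\psi(s)=-\tfrac12\Tr\big[\log(I-2\ii M_s/\sqrt N)+2\ii M_s/\sqrt N\big].
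\]
Its derivatives of order $j\geqslant2$ are $O(N^{1-j/2})$ uniformly in $s$, because $\|C_s\|\leqslant1$. Hence $\log\psi(s)+\frac12s^\top\Sigma s$ and each of its derivatives are $O(N^{-1/2}(1+|s|)^3)$. With \eqref{eq:char} and $\Sigma\geqslant c$, it follows that $\psi(s)-\e^{-s^\top\Sigma s/2}$ and each of its derivatives have $L^1$ norm $O(N^{-1/2})$. Fourier inversion gives (b).
\end{proof}

\section{The density of the blocks}\label{sec:density}

In this section and the next one, we set $\epsilon=1/(\rho\sqrt N)$ and assume only that $\epsilon\leqslant C_0$.

\subsection{Two parameters}
Let $\Pi_w=I-(1-w)ZK_w^{-1}Z^*$. This matrix has the same eigenvalues as $I-(1-w)K_w^{-1/2}Z^*ZK_w^{-1/2}=wK_w^{-1/2}A^\top AK_w^{-1/2}$. By (R3), $\av{A^\top A}\geqslant c$. Hence, for $w$ close to $u$,
\begin{equation}\label{eq:Pi}
0\leqslant\Pi_w\leqslant Cw,\qquad\av{\Pi_w}\asymp w .
\end{equation}
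Write $(K_+,Z_+)=(K,Z)$ and $(K_-,Z_-)=(\bar K,\bar Z)$, where the bar is entrywise conjugation. For each sign, put $M_1=A^\top A$ and $M_2=Z_\pm^*Z$, and define a number, a vector and a $2\times2$ matrix by
\[
a_\pm=(1-u)\av{K_\pm^{-1}\Pi_u},\quad
m_\pm=\begin{bmatrix}-(1-u)\av{K_\pm^{-1}M_1K^{-1}Z^*}\\ \av{K_\pm^{-1}Z_\pm^*\Pi_u}\end{bmatrix},\quad
(G_\pm)_{ij}=\av{K_\pm^{-1}M_iK^{-1}M_j^*}.
\]
The $G_\pm$ are Gram matrices, and $c\leqslant G_\pm\leqslant C$ by (R3). By \eqref{eq:Pi}, $a_\pm\asymp u(1-u)$. We set
\[
\kappa_\pm=a_\pm+m_\pm^*G_\pm^{-1}m_\pm\ \asymp\ u(1-u)+|m_\pm|^2 .
\]
The parameter $\kappa_-$ will govern the law of $\delta$. Universality comes from the fact that it is close to $\pi\rho$ near the real axis.

\begin{lemma}\label{lem:param}
We have $\det G_+=\sigma^2-(\partial_w\phi)^2$ and $\kappa_+=\pi\rho\,(1+O(1/N))$; in particular $cu(1-u)\leqslant\rho\leqslant C$. Moreover, $|\sqrt{\kappa_-}-\sqrt{\kappa_+}|\leqslant Cy$ and $\kappa_-\geqslant c\kappa_+$.
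\end{lemma}

\begin{proof}
Differentiating $\partial_\lambda\phi=(1-w)\av{K_w^{-1}Z^*}$, we get $\partial_\lambda\partial_{\bar\lambda}\phi=a_+$ and $\partial_\lambda\partial_w\phi=-\av{K^{-1}A^\top AK^{-1}Z^*}$. Since $Z^*\Pi_u=uA^\top AK^{-1}Z^*$, this gives $m_+=(1-u,-u)^\top\partial_\lambda\partial_w\phi$. Therefore
\begin{equation}\label{eq:basis}
\mathsf Tm_+=\begin{bmatrix}0\\\partial_\lambda\partial_w\phi\end{bmatrix},\qquad
\mathsf TG_+\mathsf T^\top=\begin{bmatrix}1&\partial_w\phi\\\partial_w\phi&\sigma^2\end{bmatrix},\qquad\text{where }
\mathsf T=\begin{bmatrix}u&1-u\\1&-1\end{bmatrix}.
\end{equation}
As $\det\mathsf T=-1$, the first assertions follow from (R2).

Changing the sign modifies $m_\pm$ and $G_\pm$ by $O(y)$, and $a_\pm$ by $O(yu(1-u))$. Since $\sqrt{\kappa_\pm}$ is the length of the vector $(\sqrt{a_\pm},G_\pm^{-1/2}m_\pm)$, we get $|\sqrt{\kappa_-}-\sqrt{\kappa_+}|\leqslant Cy$.

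It remains to show that $y\leqslant C\sqrt{\kappa_-}$, which follows from
\[
|m_-|\geqslant cy-Cu(1-u).
\]
This is trivial unless $0$ or $1$ is close to $u$. Since $m_-$ is Lipschitz in $u$, it is then enough to evaluate it at that endpoint. For $u=1$, its second entry is $\av{(A^\top A)^{-1}Z^\top}$, with imaginary part $y\av{(A^\top A)^{-1}}\geqslant cy$. For $u=0$, the matrix $T_0=AZ^{-1}\bar Z^{-1}$ is real and $\im(AZ^{-1})=-yT_0$. The first entry is $-\av{T_0(AZ^{-1})^\top}$, with imaginary part $y\av{T_0T_0^\top}\geqslant cy$.
\end{proof}

The natural variable is $t=\sqrt{N\kappa_-}\,\delta$. By the lemma,
\begin{equation}\label{eq:scales}
N^{-1/2}\leqslant C\epsilon,\qquad \delta/\sqrt{\kappa_+}\leqslant C\epsilon t,\qquad \sqrt N\delta^2\leqslant C\epsilon t^2 .
\end{equation}

\subsection{The Jacobian is nearly constant}
Let $j_*=\kappa_+\det G_+$ if $k=1$, and $j_*=\kappa_+\kappa_-\det G_+\det G_-$ if $k=2$. Note that $j_*\geqslant c/N$. Define
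\[
I_N=\int_0^1\frac{\det K_w}{\det K}\,\dd w,\qquad F(V)=\frac1{I_Nj_*}\int_0^1\frac{\det K_w}{\det K}\det\cM_w(V)\,\dd w .
\]
Then $F$ is a polynomial of degree $6k$, and $J_2=(N-k+1)I_Nj_*\det K\cdot F$ on the constraint set.

\begin{lemma}\label{lem:F}
We have $I_N\asymp N^{-1/2}$. If $\delta\leqslant\delta_*$, then $\|F-1\|_{L^p(\gamma_u)}\leqslant C\epsilon(1+t)^6$. For all $\delta$ and all $w_1$ close to $u$, $\|F\|_{L^2(\gamma_{w_1})}\leqslant(N(1+\delta))^C$.
\end{lemma}

\begin{proof}
For $w$ close to $u$, (R3) gives $-\partial_w^2\phi\asymp1$. With (R2), we get
\[
c\,\e^{-CN(w-u)^2}\leqslant\det K_w/\det K\leqslant C\e^{-cN(w-u)^2}.
\]
For the other values of $w$, the ratio is at most $\e^{-cN}$ by concavity. This proves $I_N\asymp N^{-1/2}$.

These other values contribute at most $(N(1+\delta))^C\e^{-cN}$ to the norms of $F$. Indeed, by Markov's inequality for the derivative of a polynomial in $w$, it is enough to bound the integrand for $w\in[N^{-3},1-N^{-3}]$ with $|w-u|\geqslant c_1/2$. There $\|K_w^{-1}\|\leqslant CN^3$, and Lemma \ref{lem:nondeg} bounds the moments of $|V|$. The same moment bound for $w$ close to $u$ proves the last assertion.

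Let now $w$ be close to $u$ and $k=2$; for $k=1$, keep only the sign $+$. Conjugate each $2\times2$ block of $\cM_w$ by the unitary matrix which sends the columns $(V_1,V_2)$ to $(v,\bar v)$. For $\delta=0$, the vector $v$ is circular Gaussian with covariance $K^{-1}/N$ under $\gamma_u$, and $P_2$ becomes $(Zv,\bar Z\bar v)$. Hence, for $\delta=0$ and $w=u$, after reordering,
\[
\Eb\,\cM_u=\begin{bmatrix}a_+&m_+^*\\m_+&-G_+\end{bmatrix}\oplus\begin{bmatrix}a_-&m_-^*\\m_-&-G_-\end{bmatrix}.
\]
The determinant of this reference matrix is $j_*$. Divide the row and the column containing $a_\pm$ by $\sqrt{\kappa_\pm}$. The reference matrix then has bounded entries and a determinant of order one.

For $\delta\leqslant\delta_*$, before this division, the entries of $\cM_w$ differ from the reference values by $O(N^{-1/2}+\delta+|w-u|)$ in $L^p$, since they are quadratic forms with bounded matrices. The top left block is $(1-w)V^\top\Pi_wV$, and for it \eqref{eq:Pi} improves the bound to $O(u(1-u)(N^{-1/2}+\delta)+|w-u|)$. After the division, all differences are $O(\epsilon(1+t+\sqrt N|w-u|))$, by \eqref{eq:scales} and $\kappa_-\geqslant c\kappa_+$. Thus
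\[
\|\det\cM_w/j_*-1\|_{L^p}\leqslant C\epsilon\,(1+t+\sqrt N|w-u|)^6,
\]
and we integrate over $w$.
\end{proof}

\subsection{The law of \texorpdfstring{$\delta$}{delta}}
In this subsection $k=2$. Let $H_w=(1-w)\bar K_w^{-1/2}\Pi_w\bar K_w^{-1/2}$. For $w$ close to $u$, we have $0\leqslant H_w\leqslant C$ and $\av{H_w}\asymp w(1-w)$. Also $\av{H_u}=a_-$. We claim that
\begin{equation}\label{eq:detK}
\det\cK_w=(\det K_w)^2\det(I+\delta^2H_w).
\end{equation}
Indeed, $|B|^2=2|\lambda|^2+\delta^2$, so $B$ is unitarily similar to the upper triangular matrix with diagonal $(\lambda,\bar\lambda)$ and corner $\delta$. In this basis, the complexification of $\cK_w$ is
\[
\begin{bmatrix}K_w+(1-w)\delta^2&(1-w)\delta\bar Z\\(1-w)\delta\bar Z^*&\bar K_w\end{bmatrix}.
\]
The Schur complement of $\bar K_w$ is $K_w+(1-w)\delta^2\bar\Pi_w$, and \eqref{eq:detK} follows by conjugation.

Define the positive measure $\cW_\delta=N^{-3}\det(I+\delta^2H_u)^{-1/2}F\,\nu_u$. By Proposition \ref{prop:KR}, \eqref{eq:tilt} and \eqref{eq:detK}, the mean measure of $(\delta,V)$ per unit area at $\lambda$ is exactly
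\begin{equation}\label{eq:palm}
\mathsf C_N\,\frac\delta S\,\cW_\delta(\dd V)\,\dd\delta,\qquad \mathsf C_N=16\pi\,(N-1)!\,\e^NN^{3-N}I_Nj_* .
\end{equation}

\begin{prop}\label{prop:block}
Fix $p$. For $\delta\leqslant\delta_*$ and polynomials $f$ of bounded degree,
\begin{align}
|\cW_\delta(f)|&\leqslant C\|f\|_{L^4(\gamma_u)}(1+t)^{-p},\label{eq:Wf}\\
\cW_\delta(1)&=\mathsf w\,\e^{-t^2/2}+O\big(\epsilon(1+t)^{-p}\big),\qquad
\mathsf w=\frac{\exp\big(-N(\partial_w\phi)^2/(2\det G_+)\big)}{32\pi^3\sqrt{\det G_+}\,\det G_-}\asymp1 .\label{eq:W1}
\end{align}
For $\delta\geqslant\delta_*$ we have $\cW_\delta(1)\leqslant(1+\delta^2)^{-cN}$. In particular, \eqref{eq:W1} holds for all $\delta\geqslant0$.
\end{prop}

\begin{proof}
\emph{Step 1: moments of the constraints.} Let $\delta\leqslant\delta_*$ and work under $\gamma_u$. For $\delta=0$, Wick's formula shows that $\chi=(\chi_1,\chi_2)$ has covariance $G_+/N$, that $\Eb\zeta\zeta^*=2G_-/N$ and $\Eb\zeta\zeta^\top=0$, and that $\chi$ and $\zeta$ are uncorrelated. For $\delta>0$, the covariances change by $O(\delta/N)$.

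By the definition of $\gamma_u$ and by \eqref{eq:detK},
\begin{equation}\label{eq:chi}
\begin{aligned}
&\Eb[u\chi_1+(1-u)\chi_2]=1,\\
&\Eb[\chi_1-\chi_2]=\frac1{2N}\partial_w\log\det\cK_w=\partial_w\phi+\frac{\delta^2}2\partial_w\av{H_w}+O(\delta^4),
\end{aligned}
\end{equation}
with derivatives at $w=u$.

To compute $\Eb\zeta$, regard $h$ and $\delta$ in \eqref{eq:p} as independent parameters. Then $\Eb\zeta$ has bounded second derivatives near $(h,\delta)=(y,0)$, and it vanishes for $\delta=0$ by circular symmetry. As $|h-y|\leqslant\delta/2$, we only need the term linear in $\delta$ at $h=y$. To first order, the density of $v$ is multiplied by $1-N(1-u)(\frac{\ii\delta}2v^*Z^*\bar v+\text{c.c.})$, and $\zeta_2=v^\top Z^\top Zv+\ii\delta\,v^\top Z^\top\bar v$. At $\delta=0$, for symmetric $M$, Wick's formula gives
\[
\Eb\big[(v^\top Mv)(v^*Z^*\bar v)\big]=\frac2N\av{\bar K^{-1}MK^{-1}Z^*},\qquad \Eb[v^\top Z^\top\bar v]=\av{\bar K^{-1}Z^\top}.
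\]
Taking $M=A^\top A$ and $M=Z^\top Z$, we obtain
\begin{equation}\label{eq:zeta}
\Eb\zeta=\ii\delta\,m_-+O(\delta^2).
\end{equation}

\emph{Step 2: decay in $t$.} We use Lemma \ref{lem:gauss} with $Q=(\chi,\zeta)\in\R^6$ and $\theta\geqslant c$, as allowed by Lemma \ref{lem:nondeg}. We claim that
\begin{equation}\label{eq:coerc}
t^2\leqslant C\big(1+|\Xi|^2+N\delta^2a_-\big).
\end{equation}
If $u(1-u)$ is bounded below, this holds because $\kappa_-\leqslant Ca_-$. If $u(1-u)$ is small enough, then $|\partial_w\av{H_w}|\geqslant c$ at $w=u$, since $\av{H_w}\asymp w(1-w)$ and its second derivative is bounded. In that case \eqref{eq:chi} and (R2) give $\sqrt N\delta^2\leqslant C(1+|\Xi|)$. Then \eqref{eq:zeta} gives $\sqrt N\delta|m_-|\leqslant C(1+|\Xi|)$, which proves \eqref{eq:coerc}.

Since $0\leqslant H_u\leqslant C$,
\[
\Delta:=\det(I+\delta^2H_u)^{-1/2}=\exp\big(-\tfrac12N\delta^2a_-(1+O(\delta^2))\big).
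\]
With \eqref{eq:coerc}, we get $\Delta\,(1+|\Xi|)^{-p}\leqslant C(1+t)^{-p}$ and $\Delta\,\mathsf g_\Sigma(\Xi)\leqslant C\e^{-ct^2}$. Lemmas \ref{lem:gauss} and \ref{lem:F} now give \eqref{eq:Wf}, and also
\[
\cW_\delta(1)=\tfrac14\Delta\,\mathsf g_\Sigma(\Xi)+O\big(\epsilon(1+t)^{-p}\big),
\]
where the factor $\frac14$ comes from $\dd\cG=4\,\dd\chi\,\dd\zeta$.

\emph{Step 3: the Gaussian weight.} By Step 1, \eqref{eq:basis} and \eqref{eq:scales},
\[
\mathsf g_\Sigma(\Xi)=\frac{\e^{-N(\partial_w\phi)^2/(2\det G_+)}}{2\pi\sqrt{\det G_+}}\cdot\frac{\e^{-N\delta^2m_-^*G_-^{-1}m_-/2}}{4\pi^2\det G_-}\cdot\e^{O(\epsilon(1+t)^5)} .
\]
The second exponent and that of $\Delta$ add up to $-N\kappa_-\delta^2/2=-t^2/2$, up to the same error. The logarithms of $\frac14\Delta\,\mathsf g_\Sigma(\Xi)$ and of $\mathsf w\e^{-t^2/2}$ thus differ by $O(\epsilon(1+t)^5)$. Both quantities are at most $C\e^{-ct^2}$, so \eqref{eq:W1} follows.

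\emph{Step 4: large $\delta$.} Let $\delta\geqslant\delta_*$ and let $\vartheta>0$ be a small constant. Choose $w_1\in[\vartheta,1-\vartheta]$ with $|w_1-u|\leqslant\vartheta$. By \eqref{eq:tilt},
\[
\cW_\delta=N^{-3}\,\frac{\det K}{\sqrt{\det\cK_{w_1}}}\,F\,\nu_{w_1}.
\]
The forms $|P_j|^2$ are bounded by $\cK_{w_1}/\vartheta$. Lemma \ref{lem:gauss}(a) applies with $\theta=c(1+\delta)^{-4}$, by Lemma \ref{lem:nondeg}. With Lemma \ref{lem:F}, it gives $\nu_{w_1}(F)\leqslant(N(1+\delta))^C$. On the other hand, \eqref{eq:detK} and $\av{H_{w_1}}\geqslant c\vartheta$ give
\[
\frac{\det K}{\sqrt{\det\cK_{w_1}}}\leqslant C\exp\big(CN\vartheta^2-cN\vartheta\log(1+\delta^2)\big),
\]
with constants independent of $\vartheta$. Taking $\vartheta$ small in terms of $\delta_*$ ends the proof.
\end{proof}

\section{Mean and concentration of the Inverse Participation Ratio}\label{sec:ipr}

For $k=1$ we use the convention $g_q(S)=(2q-1)!!$.

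\begin{lemma}\label{lem:ipr}
Let $\delta\leqslant\delta_*$. There is a polynomial $\mathcal E$ in $V$, of degree at most $4q$, such that
\[
|\IPR_q(R)-\Gamma_qg_q(S)|^2\leqslant\mathcal E
\]
on the constraint set, and $\|\mathcal E\|_{L^p(\gamma_u)}\leqslant C(N^{-1}+\delta^2)$ for every fixed $p$.
\end{lemma}

\begin{proof}
Put $\Phi_j=N^{j-1}\sum_i|R_i|^{2j}$, so that $\IPR_q(R)=\Phi_q/\Phi_1^q$. Under $\gamma_u$, the $i$-th row of $\sqrt NV$ is Gaussian with covariance $(K^{-1})_{ii}I_k+O(\delta)$. By \eqref{eq:leg},
\[
\Eb\Phi_q=\av{K^{-1}}^q\,\Gamma_qg_q(S)+O(\delta),\qquad \Eb\Phi_1=\av{K^{-1}}+O(\delta).
\]
The covariance of $V$ is at most $C/N$, and $\Eb|\nabla\Phi_j|^2\leqslant CN^{2j-2}\sum_i\Eb|R_i|^{4j-2}\leqslant C$. The Gaussian Poincar\'e inequality and hypercontractivity give $\|\Phi_j-\Eb\Phi_j\|_{L^p}\leqslant CN^{-1/2}$. On the constraint set $|AR|=1$, hence $\Phi_1\geqslant c$. We can therefore take $\mathcal E=C(\Phi_q-\Gamma_qg_q(S)\Phi_1^q)^2$.
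\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In the proof of Theorem \ref{thm:main}, $\epsilon=1/(\rho\sqrt N)$ is smaller than a constant of our choice.

\subsection{Proof of the main theorem: real axis}\label{sec:real}
Here $k=1$ and $d=2$. The means of $u|P_1|^2+(1-u)|P_2|^2$ and of $|P_1|^2-|P_2|^2$ are $1$ and $\partial_w\phi$, so $|\Xi|\leqslant C$. By Lemma \ref{lem:gauss}, $\nu_u(1)\asymp N$, and the probability measure $\bar\nu=\nu_u/\nu_u(1)$ satisfies $|\bar\nu(f)|\leqslant C\|f\|_{L^2(\gamma_u)}$ for polynomials $f$ of bounded degree.

By Lemma \ref{lem:F}, $\bar\nu((F-1)^2)\leqslant C\epsilon^2$, so $F\geqslant1/2$ with $\bar\nu$-probability at least $1/2$. The conditional law of $V$ is proportional to $J_1\bar\nu$. By Lemma \ref{lem:jac}, its density with respect to $\bar\nu$ is at most $CN^{7/2}\sqrt F\leqslant CN^{7/2}(1+F)$. Lemma \ref{lem:ipr} then gives, for every integer $p$,
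\[
\Eb\big[|\IPR_q(R_\lambda)-\Gamma_q(2q-1)!!|^{2p}\,\big|\,\lambda\big]\leqslant CN^{7/2}\,\bar\nu\big((1+F)\mathcal E^p\big)\leqslant CN^{7/2-p}.
\]
Taking $p$ large proves (iii).

For later use, note that $\mathsf c_{N,1}^{-1}(2\pi\e/N)^{N/2}\asymp N^{-1/2}$ and $\cK_u=K$. The same bounds thus show that the mean density of real eigenvalues at $\lambda$ is at least $N^{-C}$.

\subsection{Proof of the main theorem: depletion regime}
The conditional law of $(\delta,V)$ is the normalization of \eqref{eq:palm}. The weight $\varpi(t)=t/S$ is increasing in $t$, while $\varpi(t)/t$ is decreasing. Hence, for every $y>0$,
\[
\varpi(1)\mathbf 1_{t\geqslant1}\leqslant\varpi(t)\leqslant(1+t)\,\varpi(1).
\]
We may therefore integrate Proposition \ref{prop:block} against $\varpi(t)\,\dd t$, uniformly in $y$. The total mass is of order $\varpi(1)$, all moments of $t$ are bounded, and the law of $t$ is within $C\epsilon$ in total variation of the law proportional to $\varpi(t)\e^{-t^2/2}\dd t$.

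Put $\eta_-=\sqrt{N\kappa_-}\,y$. Then $t^2/2=2\eta_-^2(S^2-1)$ and $\varpi(t)\,\dd t=4\eta_-^2\,\dd S$. Thus $S$ is within $C\epsilon$ of $S_{\eta_-}$ in total variation.

Next, apply \eqref{eq:Wf} to the powers of $\mathcal E$ for $\delta\leqslant\delta_*$, and use $\IPR_q\leqslant N^{q-1}$ for $\delta>\delta_*$. Since $N^{-1/2}+\delta\leqslant C\epsilon(1+t)$, we get under the conditional law
\begin{equation}\label{eq:close}
\|\IPR_q(R_\lambda)-\Gamma_qg_q(S)\|_{L^p}\leqslant C\epsilon .
\end{equation}
As $g_q$ and $\Gamma_q$ are bounded, this proves (i) with $\eta_-$ in place of $\eta$.

It remains to compare these two parameters. For $\alpha>0$, the variable $\Theta=2\alpha^2(S_\alpha^2-1)$ has density proportional to $\e^{-r}(r+2\alpha^2)^{-1/2}$ on $r>0$. It is thus stochastically dominated by a standard exponential variable. Moreover,
\begin{equation}\label{eq:g}
|g_q(S)-q!|\leqslant C\min(1,S^2-1).
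\end{equation}
For a $1$-Lipschitz function $f$, we deduce that
\[
\big|\alpha\,\partial_\alpha\Eb f(\ell_{q,\alpha})\big|=2\,\big|\mathrm{Cov}\big(f(\ell_{q,\alpha}),\Theta\big)\big|\leqslant C\min(1,\alpha^{-2}).
\]
By Lemma \ref{lem:param}, $\eta_-\geqslant c\eta$ and $|\log(\eta_-/\eta)|\leqslant C(y/\sqrt\rho+1/N)\leqslant C(\epsilon\eta+1/N)$. Therefore
\begin{equation}\label{eq:swap}
W_1(\ell_{q,\eta_-},\ell_{q,\eta})\leqslant C\min(1,\eta^{-2})\,|\log(\eta_-/\eta)|\leqslant C\epsilon,
\end{equation}
which proves (i).

\subsection{Proof of the main theorem: away from the real axis}
We have $S^2-1=t^2/(4\eta_-^2)\leqslant Ct^2/\eta^2$, and $t$ has bounded moments. Part (ii) follows from \eqref{eq:close} and \eqref{eq:g}. \qed

\subsection{Proof of Corollary \ref{cor:inv}}
We first identify $\rho$ for deterministic $A$ and $D$. Suppose that $\partial_w\phi(\lambda,u)=0$ and $c\leqslant u\leqslant1-c$, so that $\epsilon\asymp N^{-1/2}$. Laplace's method gives $I_N=\sqrt{2\pi/(N\sigma^2)}\,(1+O(\epsilon))$, and Stirling's formula then gives $\mathsf C_N\mathsf w=N^2\rho\kappa_-(1+O(\epsilon))$. Integrating \eqref{eq:palm}, we find that the mean density of non-real eigenvalues at $\lambda$ is
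\begin{equation}\label{eq:density}
\big(1+O(N^{-1/2})\big)\,N\rho\int_0^\infty\frac{\e^{-r}\,\dd r}{\sqrt{1+r/(2\eta_-^2)}} .
\end{equation}
The integral is of order $\min(1,\eta_-)$ and tends to $1$ as $\eta_-\to\infty$.

Now let $X=D+Y$. By left invariance, $Y$ has the law of $OA$, where $A=(Y^\top Y)^{1/2}$ and $O$ is an independent Haar matrix. By asymptotic freeness \cite{CS} and concentration of the Haar measure \cite[Section 4.4]{AGZ}, the joint $*$-moments of $(A^\top A,D)$ converge with overwhelming probability to those of a free pair $(\mathsf a,\mathsf d)$. Fix $z\in\Omega$. We show that, with overwhelming probability, all the points of a fixed neighbourhood of $z$ are regular. It suffices to work at $z$, since the bounds below are stable under small changes of $\lambda$.

Let $\vartheta>0$ be small. Since $\ker\mathsf h_z=0$, there is $c>0$ such that the spectral subspace $\mathcal F$ of $Z^*Z$ for $[0,c]$ has dimension at most $\vartheta N$. The eigenbasis of $A^\top A$ can be taken Haar-distributed and independent of $\mathcal F$. Concentration on the sphere and a net argument show that $|Av|^2\geqslant\frac12\tr(\mathsf a)|v|^2$ on $\mathcal F+\bar{\mathcal F}$. If $v'\in\mathcal F$ and $v''\perp\mathcal F$, we thus have $|Z(v'+v'')|\geqslant c|v''|$ and $|A(v'+v'')|\geqslant c|v'|-C|v''|$. Hence $K_w\geqslant c\min(w,1-w)$. By polynomial approximation, $\phi$ and its derivatives converge to those of a deterministic function $\phi_\infty$, locally uniformly for $\lambda$ near $z$ and $0<w<1$.

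With $\mathsf k_w=w\mathsf a+(1-w)\mathsf h_z$, freeness gives
\[
(1-w)\,\partial_w\phi_\infty=\tr(\mathsf a\mathsf k_w^{-1})-1\geqslant\tr(\mathsf a)\tr\big((\mathsf h_z+Cw)^{-1}\big)-1 .
\]
This is positive for small $w$, by the definition of $\Omega$. Exchanging the roles of $\mathsf a$ and $\mathsf h_z$ shows that $\partial_w\phi_\infty<0$ for $w$ near $1$. So $\phi(\lambda,\cdot)$ has a critical point $u\in[c,1-c]$, and (R1) and (R2) hold.

For (R3), note that $\mathsf a$ is free from $\mathsf d$ and not scalar, so it is not in the algebra generated by $\mathsf d$. The matrices $Z$ and $Z^\top$ have the same singular values, so both of their limits are injective, and the limits of $Z^*Z$ and $Z^\top Z$ are nonzero. Each of these two limits is therefore linearly independent of $\mathsf a$, which gives (R3).

In particular $\phi_\infty$ is strictly concave in $w$. Hence $u$ converges, and $\rho$ converges uniformly near $z$ to a continuous positive function $\rho_\infty$. By \eqref{eq:density}, this is the limiting density. The pair $(A^\top A,D)$ is invariant under orthogonal conjugation, so concentration on the sphere gives $\max_i|(K^{-1})_{ii}-\av{K^{-1}}|\to0$. Thus $\Gamma_q\to1$ with overwhelming probability, uniformly on $\mathcal B$.

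We now apply Theorem \ref{thm:main} conditionally on $(A,D)$ and integrate over $\mathcal B$. The mean number of eigenvalues in $\mathcal B$ is at least a negative power of $N$, by \eqref{eq:density} and Subsection \ref{sec:real}. The exceptional pairs $(A,D)$ contribute $O(N^{1-p})$ to this number for every $p$, so they are negligible. Parts (ii) and (iii), with Markov's inequality, give the first two statements, and part (i) gives the third. \qed

\subsection{Proof of Theorem \ref{thm:crit}}
Here $A=I$, and we take $u=1$. Then $K=I$, $\Gamma_q=1$, $\partial_w\phi=-|z|^2/\sqrt N$ and $\sigma^2\to1$. Condition (R3) holds because $\lambda\to0$ and the eigenvalues of $D^\top D$ have variance one. Also $\pi\rho=|\lambda|^2/\sigma^2$. So $\epsilon$ is bounded, and Sections \ref{sec:density} and \ref{sec:ipr} apply. We have $H_1=0$, both $\sqrt N\kappa_\pm$ tend to $|z|^2$, and under $\gamma_1$ the entries of $V$ are independent $\mathscr N(0,1/N)$.

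Fix $S$ and write $B=N^{-1/4}\beta$. The matrix $\beta$ does not depend on $N$, and $\Tr\beta^\top\beta=T$, $\det\beta=|z|^2$. We have $\Eb\,\cG_B=(I,I+N^{-1/2}\beta^\top\beta)$. In the limit, $\sqrt N(P_2^\top P_2-P_1^\top P_1)$ is uncorrelated with $\sqrt NP_1^\top P_1$, and its three entries are uncorrelated, with variance $2$ on the diagonal and $1$ off the diagonal. By Lemma \ref{lem:gauss}(b), $N^{-3}\nu_1(1)$ tends to a positive constant times
\[
\exp\big(-\tfrac14\Tr[(\beta^\top\beta)^2]\big)=\e^{|z|^4/2}\,\e^{-T^2/4}.
\]
For $w=1-r/\sqrt N$, we have $\det K_w\to\e^{r|z|^2-r^2/2}$. After multiplying its first block row and its first block column by $N^{1/4}$, the matrix $\cM_w$ converges in every $L^p(\gamma_1)$ to
\[
\begin{bmatrix}rI&0&\beta\\0&-I&-I\\\beta^\top&-I&-2I\end{bmatrix},
\]
whose determinant is $\det(r+\beta\beta^\top)=r^2+rT+|z|^4$. The bounds in the proof of Lemma \ref{lem:F} allow us to integrate over $r$. Hence $F$ converges in $L^2(\gamma_1)$ to a positive constant times the integral in \eqref{eq:crit}. By Lemma \ref{lem:gauss}(a), $\cW_\delta(1)$ converges to a positive constant times \eqref{eq:crit}. None of these constants depends on $S$.

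The measure $(\delta/S)\,\dd\delta$ is proportional to $\dd S$, and Proposition \ref{prop:block} provides domination. So the conditional law of $S$ converges to \eqref{eq:crit}. Since $\delta=O(N^{-1/4}t)$, Proposition \ref{prop:block} and Lemma \ref{lem:ipr} show that $\IPR_q(R_\lambda)-g_q(S)\to0$ in probability. Finally, $g_q$ is injective and the logarithm of \eqref{eq:crit} is of order $-S^4$ at infinity, so the limit differs from every $\ell_{q,\eta}$. \qed

\appendix

\section{Moments of determinants over the orthogonal group}

The identities used in this appendix are instances of the duality formulas of \cite{FK,WK}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:det}
Let $T_1,T_2$ be complex $n\times n$ matrices, let $O$ be Haar-distributed on $O_n(\R)$, and put $f=\det(T_1-OT_2)$ and $\mathcal D(w)=\det((1-w)T_1^*T_1+wT_2^*T_2)$. Then
\[
\Eb|f|^2=(n+1)\int_0^1\mathcal D(w)\,\dd w .
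\]
If $T_1,T_2$ are real, then $\Eb|f|\geqslant(n+1)^{-7/2}(\Eb f^2)^{1/2}$.
\end{lemma}

\begin{proof}
By continuity, and after multiplying on the right by $T_1^{-1}$, we may assume $T_1=I$ and $T_2=-T$. Then $f=\sum_j\Tr\Lambda^j(OT)$. The exterior powers $\Lambda^j\Cx^n$ are irreducible and pairwise inequivalent representations of $O_n(\R)$. Schur orthogonality gives
\[
\Eb|f|^2=\sum_{j=0}^n\binom nj^{-1}e_j,\qquad\text{while}\qquad\mathcal D(w)=\sum_{j=0}^nw^j(1-w)^{n-j}e_j,
\]
with $e_j=\Tr\Lambda^j(T^*T)\geqslant0$. The Beta integral proves the first claim. We also see that $\mathcal D(w)\leqslant\Eb|f|^2$ on $[0,1]$.

In the real case, the singular value decomposition reduces us to $T=\mathrm{diag}(t_i)$. Then $\Eb f^4=\Tr(\mathsf P\,\Lambda(T\otimes I_4))$, where $\mathsf P$ is the orthogonal projection onto the $O_n(\R)$-invariants of the exterior algebra $\Lambda(\Cx^n\otimes\Cx^4)$. Call its generators $\theta_{ia}$. By the first fundamental theorem of invariant theory, the invariants are generated by the six commuting elements $\sum_i\theta_{ia}\theta_{ib}$, $a<b$. They are therefore spanned by the exponentials of linear combinations of these elements, that is, by the vectors $\psi^{\otimes n}$ with
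\[
\psi=\exp\Big(\sum_{a<b}z_{ab}\theta_a\theta_b\Big)\in\Lambda^{\mathrm{even}}\Cx^4\simeq\Cx^8 .
\]
The multiples of these $\psi$ are dense in the cone
\begin{equation}\label{eq:cone}
\psi_\emptyset\psi_{1234}=\psi_{12}\psi_{34}-\psi_{13}\psi_{24}+\psi_{14}\psi_{23}.
\end{equation}
In a suitable orthonormal basis, this cone is $\{\sum_{j=1}^8\psi_j^2=0\}$. The range of $\mathsf P$ is thus the space of harmonic symmetric tensors of degree $n$ on $\Cx^8$. This space is irreducible under $SO_8(\R)$, and its dimension $d_n$ is at most $(n+1)^7$. By Schur's lemma, $\mathsf P=d_n\Eb[(\psi\psi^*)^{\otimes n}]$, where $\psi$ is uniform on the orbit of a unit vector of the cone. Hence
\[
\Eb f^4=d_n\,\Eb\prod_{i=1}^n\big(\alpha_0+\alpha_2t_i^2+\alpha_4t_i^4\big),
\]
where $\alpha_j$ is the squared norm of the part of degree $j$ of $\psi$. We have $\alpha_0+\alpha_2+\alpha_4=1$, and \eqref{eq:cone} gives $\alpha_2\geqslant2\sqrt{\alpha_0\alpha_4}$. So there are $w,w'\in[0,1]$ such that $\alpha_0+\alpha_2r+\alpha_4r^2=(1-w+wr)(1-w'+w'r)$ for all $r$. The product above equals $\mathcal D(w)\mathcal D(w')$, and we obtain $\Eb f^4\leqslant(n+1)^7(\Eb f^2)^2$. The second claim follows from H\"older's inequality $(\Eb f^2)^3\leqslant(\Eb|f|)^2\,\Eb f^4$.
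\end{proof}

\end{document}
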